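\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Concentration Inequalities and UQ Bounds\\ for Hypocoercive Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birrell and Rey-Bellet proved non-asymptotic confidence intervals of Bernstein type for the ergodic averages of hypocoercive MCMC samplers. We give an elementary proof of their theorem, with smaller constants. Hypocoercivity is used only through the decay bound $Ke^{-t/\alpha}$ for the Markov semigroup in the ordinary $L^2$-norm. That bound and the Markov property give two scalar differential inequalities, which control the exponential moment of the ergodic average. No Feynman-Kac generator, Lumer-Phillips theorem or operator perturbation lemma is needed, and the observable is never estimated in a modified scalar product. The same calculation gives their uncertainty quantification (UQ) bound without its additive finite-time term.
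\end{abstract}

\section{Introduction and statement of the results}\label{sec:intro}

Suppose that we want to know the mean $\mu_*[f]=\int f\,d\mu_*$ of an observable $f:\mathcal{X}\to\mathbb{R}$, but cannot sample directly from the probability measure $\mu_*$. Markov chain Monte Carlo (MCMC) runs a Markov process $X_t$ that leaves $\mu_*$ invariant and reports
\begin{align}
F_T=\frac1T\int_0^T f(X_t)\,dt\,.
\end{align}
One would like an error bar for $F_T$ that is valid at every finite $T$.

Many non-reversible samplers dissipate only in an auxiliary momentum variable. Their generator $A$ then has no Poincar\'e inequality for the scalar product $\langle\cdot,\cdot\rangle$ of $L^2(\mu_*)$, although the process converges exponentially fast. Such dynamics are called hypocoercive \cite{Villani}. The method of Dolbeault, Mouhot and Schmeiser \cite{DMS} restores the Poincar\'e inequality by passing to
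\begin{align}\label{eq:eps}
\langle g,h\rangle_\epsilon=\langle g,(I+\epsilon G)h\rangle\,,\qquad G=G^*,\quad \|G\|\le1,\quad 0<\epsilon<1\,,
\end{align}
for an operator $G$ recalled in Section \ref{sec:samplers}. Its outcome is the \emph{hypocoercive estimate}
\begin{align}\label{eq:hypo}
\langle -Ag,g\rangle_\epsilon\ \ge\ \Lambda(\epsilon)\,\|g\|^2\qquad\text{for all } g\in D(A)\text{ with }\mu_*[g]=0\,,
\end{align}
where $\Lambda(\epsilon)>0$ and $\|\cdot\|$ is the norm of $L^2(\mu_*)$.

The purpose of this note is to give a simpler proof of the following result of Birrell and Rey-Bellet \cite[Theorem 1.1]{BRB}. We write $\widehat g=g-\mu_*[g]$, and $P^\mu$, $E^\mu$ refer to the process with $X_0\sim\mu$. We always assume $d\mu/d\mu_*\in L^2(\mu_*)$, since the bounds are empty otherwise.

\begin{theorem}{\bf (Non-asymptotic confidence intervals).}\label{thm:conf}
Assume \eqref{eq:hypo}. Let $f$ be bounded and measurable, and set
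\begin{align}\label{eq:vbN}
v=\frac{(1+\epsilon)(1-\frac{\epsilon^2}{4})}{1-\epsilon}\,\frac{2\Var_{\mu_*}[f]}{\Lambda(\epsilon)}\,,\qquad
b=\frac{(1+\epsilon)^2}{1-\epsilon}\,\frac{\|\widehat f\|_\infty}{\Lambda(\epsilon)}\,,\qquad
N=\frac{\|d\mu/d\mu_*\|}{\sqrt{1-\epsilon}}\,.
\end{align}
For all $T>0$ and $0<\delta<1$,
\begin{align}\label{eq:conf}
P^\mu\left(\big|F_T-\mu_*[f]\big|\le\sqrt{\frac{2v}{T}\log\frac{2N}{\delta}}+\frac bT\log\frac{2N}{\delta}\right)\ge1-\delta\,.
\end{align}
\end{theorem}

The proof in \cite{BRB} adapts the method developed for coercive processes in \cite{Wu,Lezaud,CG,GGW}. It identifies the generator of a Feynman-Kac semigroup and applies the Lumer-Phillips theorem in the scalar product \eqref{eq:eps}. A perturbation lemma bounds the resulting supremum over $D(A)$, and a Legendre transform turns this into a tail bound. To reach \eqref{eq:vbN}, one then computes and estimates the $\langle\cdot,\cdot\rangle_\epsilon$-adjoint of multiplication by $\widehat f$. Monmarch\'e \cite{Monmarche} independently obtained a similar inequality, also by applying the Lumer-Phillips theorem in the modified scalar product.

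Two later works start from the weaker assumption that $A$ has a bounded inverse on centered functions. Huang and Li \cite{HL} have an elementary argument, but it gives $\|\widehat f\|\,\|\widehat f\|_\infty$ in place of the variance. Zhu \cite{Zhu} recovers the variance through perturbation and positivity estimates for the Feynman-Kac resolvent, at the cost of numerical factors. Neither result implies Theorem \ref{thm:conf}.

Our simplification is to discard the modified scalar product before the observable enters. Of \eqref{eq:hypo} we keep only its familiar consequence for the semigroup $\cP_tg(x)=E^x[g(X_t)]$: for some $K\ge1$ and $\alpha>0$,
\begin{align}\label{eq:decay}
\|\cP_t\widehat g\|\le Ke^{-t/\alpha}\|\widehat g\|\qquad\text{for all } g\in L^2(\mu_*),\ t\ge0\,.
\end{align}
When $K>1$ this inequality cannot be differentiated at $t=0$, which is the reason for changing the norm in \cite{BRB,Monmarche}. We insert it in Duhamel's formula instead, and differentiate the resulting \emph{upper bound}. That bound is a convolution with $e^{-t/\alpha}$, so it solves a scalar linear differential equation whatever the value of $K$. The proof then takes a few lines of calculus, and each of the three constants in \eqref{eq:vbN} comes out smaller.

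Several ingredients are borrowed. The reduction to an $L^2$-bound on the conditional exponential moment is the one used by Wu \cite{Wu}. Following a mean and a fluctuation through two scalar inequalities is the method of Healy \cite{Healy} and of Chung, Lam, Liu and Mitzenmacher \cite{CLLM} for discrete chains that contract in one step. Our equation for the mean also appears in \cite{HL}. We complete a square once, as is done in \cite{GGW,BRB,Monmarche}. What we add is the scalar majorant \eqref{eq:my}, which, given the weight $1/K$, does the work of the modified norm.

Our estimate also yields the second result of \cite{BRB}, their Theorem 1.2. It bounds the bias incurred when $X_t$ is replaced by another process $\widetilde X_t$, which need not be Markov. Let $P^\mu_T$ and $\widetilde P_T$ be the laws of the two paths on $[0,T]$, let $\widetilde E$ be the expectation under $\widetilde P_T$, and let $R(\cdot\|\cdot)$ denote relative entropy. We regard $F_T$ as a function of the path.

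\begin{theorem}{\bf (Uncertainty quantification bounds).}\label{thm:uq}
Assume \eqref{eq:hypo}, and let $T>0$ and $\eta_T=\frac1TR(\widetilde P_T\|P_T^{\mu_*})<\infty$. For bounded measurable $f$, with $v$ and $b$ as in \eqref{eq:vbN},
\begin{align}
\big|\widetilde E[F_T]-\mu_*[f]\big|\le\sqrt{2v\eta_T}+b\eta_T\,.
\end{align}
\end{theorem}

In \cite{BRB}, $\eta_T$ contains the further positive term $\frac1T\log\big((1-\epsilon)^{-1/2}\big)$.

Section \ref{sec:samplers} fixes the setting and recalls why \eqref{eq:hypo} implies \eqref{eq:decay}. Section \ref{sec:conc} proves both theorems. In \cite{BRB} they are deduced from an abstract inequality whose one-sided constants are defined through the modified scalar product. We do not need that inequality, but Appendix \ref{app} recovers it as well. All proofs are given in full.

\section{Hypocoercive samplers and $L^2$-decay}\label{sec:samplers}

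Let $(X_t,P^x)$, $x\in\mathcal X$, be a time-homogeneous c\`adl\`ag Markov process on a Polish space, with invariant probability measure $\mu_*$. Its semigroup $\cP_t$ is strongly continuous on the real Hilbert space $L^2(\mu_*)$, with generator $(A,D(A))$.

The estimate \eqref{eq:hypo} is the hypothesis of Theorem \ref{thm:conf}, here as in \cite{BRB}. Under conditions on the target measure, it is established for the Langevin equation in \cite{DMS}, and for randomized Hamiltonian Monte Carlo, the bouncy particle sampler and the zig-zag sampler in \cite{ADNR}. In these examples
\begin{align}
G=B+B^*\,,\qquad B=-(I+L^*L)^{-1}L^*\,,
\end{align}
where $L$ is the closed, densely defined operator that averages over the momentum and then applies the antisymmetric part of $A$. The bound $\|G\|\le1$ in \eqref{eq:eps} is checked as in \cite{DMS}. For $g\in D(L^*)$ and $z=Bg$ we have
\begin{align*}
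\|z\|^2+\|Lz\|^2=-\langle g,Lz\rangle\le\tfrac14\|g\|^2+\|Lz\|^2\,,
\end{align*}
so $B$ extends to an operator of norm at most $1/2$. We use nothing else about $G$, and nothing about $\Lambda(\epsilon)$ except that it is positive.

The following standard fact is the only step in the proofs of Theorems \ref{thm:conf} and \ref{thm:uq} that works with a second scalar product.

\begin{proposition}\label{prop:decay}
Let $\langle\cdot,\cdot\rangle_\#$ be a scalar product on $L^2(\mu_*)$ and let $c,C,\alpha>0$. Suppose that $c\|\cdot\|\le\|\cdot\|_\#\le C\|\cdot\|$, and that $\|g\|_\#^2\le\alpha\langle-Ag,g\rangle_\#$ for all centered $g\in D(A)$. Then $\|\cP_tg\|_\#\le e^{-t/\alpha}\|g\|_\#$ for all centered $g\in L^2(\mu_*)$. In particular, \eqref{eq:decay} holds with $K=C/c$.
\end{proposition}

\begin{proof}
If $g$ is a centered element of $D(A)$, then so is $\cP_tg$, and
\[
\tfrac{d}{dt}\|\cP_tg\|_\#^2=2\langle A\cP_tg,\cP_tg\rangle_\#\le-\tfrac2\alpha\|\cP_tg\|_\#^2\,.
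\]
Integrate, and extend to all centered $g$ by density.
\end{proof}

\section{Concentration inequalities and UQ bounds via Duhamel's formula}\label{sec:conc}

Throughout this section we assume \eqref{eq:decay}. For bounded measurable $f$ and an initial law $\mu$, put
\begin{align}\label{eq:notation}
\tau=K\alpha\,,\quad \sigma=\|\widehat f\|\,,\quad M=\|\widehat f\|_\infty\,,\quad
\chi=\Big\|\frac{d\mu}{d\mu_*}-1\Big\|\,,\quad N_0=\sqrt{1+K\chi^2}\,.
\end{align}
If $\sigma=0$, invariance shows that $F_T=\mu_*[f]$ almost surely under $P_T^{\mu_*}$, and hence under any law absolutely continuous with respect to it. Theorems \ref{thm:conf} and \ref{thm:uq} are then trivial, so we assume $\sigma>0$.

\subsection{Background}

For $\lambda>0$ let $u_t(x)=E^x\big[e^{\lambda\int_0^tf(X_s)ds}\big]$. Along each path, the fundamental theorem of calculus gives
\begin{align*}
e^{\lambda\int_0^tf(X_r)dr}=1+\lambda\int_0^tf(X_s)\,e^{\lambda\int_s^tf(X_r)dr}\,ds\,.
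\end{align*}
Take expectations, use the Markov property at time $s$, and replace $s$ by $t-s$. The result is Duhamel's formula
\begin{align}\label{eq:duhamel}
u_t=1+\lambda\int_0^t\cP_{t-s}[fu_s]\,ds\,,
\end{align}
an identity between bounded functions that holds at every point. Since $f$ is bounded, the definition of $u_t$ also shows that $t\mapsto u_t$ is locally Lipschitz in the supremum norm.

\subsection{Concentration inequalities}

\begin{theorem}{\bf (Bernstein's inequality from $L^2$-decay).}\label{thm:main}
Assume \eqref{eq:decay} and let $T>0$. Given $\theta>0$, define $\lambda$ by
\begin{align}\label{eq:lambda}
\frac1\lambda=\tau\Big(M+\frac\sigma\theta\Big)\,.
\end{align}
Then
\begin{align}\label{eq:mgf}
E^\mu\big[e^{\pm\lambda T(F_T-\mu_*[f])}\big]\le N_0\,e^{\lambda\sigma\theta T}\,.
\end{align}
Consequently, for every $\eta>0$,
\begin{align}\label{eq:tail}
P^\mu\Big(\pm\big(F_T-\mu_*[f]\big)\ge2\sigma\sqrt{\tau\eta}+M\tau\eta\Big)\le N_0\,e^{-T\eta}\,.
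\end{align}
\end{theorem}

\begin{proof}
Replacing $f$ by $\pm\widehat f$, we may assume $\mu_*[f]=0$ and treat only the plus sign. Define the nonnegative $C^1$ functions
\begin{align}\label{eq:my}
m(t)=\mu_*[u_t]=1+\lambda\int_0^t\mu_*[fu_s]\,ds\,,\qquad
y(t)=\lambda\int_0^tKe^{-(t-s)/\alpha}\|fu_s\|\,ds\,.
\end{align}
Subtract the mean from both sides of \eqref{eq:duhamel} and apply \eqref{eq:decay} under the integral. Since centering does not increase the $L^2$-norm, we get $\|\widehat u_t\|\le y(t)$. Therefore
\[
\mu_*[fu_t]=\langle f,\widehat u_t\rangle\le\sigma y\,,\qquad \|fu_t\|=\|mf+f\widehat u_t\|\le\sigma m+My\,.
\]
Differentiating \eqref{eq:my}, and using $1/\tau=\lambda M+\lambda\sigma/\theta$, we find
\begin{align}\label{eq:system}
m'\le\lambda\sigma y\,,\qquad \frac{y'}{K}=\lambda\|fu_t\|-\frac y\tau\le\lambda\sigma\Big(m-\frac y\theta\Big)\,.
\end{align}
So $H=m^2+y^2/K$ satisfies $H(0)=1$ and
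\begin{align}\label{eq:H}
H'\le2\lambda\sigma\Big(2my-\frac{y^2}{\theta}\Big)\le2\lambda\sigma\theta\,m^2\le2\lambda\sigma\theta\,H\,.
\end{align}
Thus $H(T)\le e^{2\lambda\sigma\theta T}$. The Cauchy-Schwarz inequality, first in $L^2(\mu_*)$ and then in $\mathbb R^2$, gives
\begin{align*}
E^\mu\big[e^{\lambda TF_T}\big]=m(T)+\Big\langle\frac{d\mu}{d\mu_*}-1,\,\widehat u_T\Big\rangle\le m(T)+\chi\,y(T)\le N_0\sqrt{H(T)}\,,
\end{align*}
which proves \eqref{eq:mgf}. By Markov's inequality, $P^\mu(F_T\ge\sigma\theta+\eta/\lambda)\le N_0e^{-T\eta}$. For $\theta=\sqrt{\tau\eta}$ this is \eqref{eq:tail}, because then
\begin{align}\label{eq:choice}
\sigma\theta+\frac\eta\lambda=\sigma\theta+\frac{\sigma\tau\eta}{\theta}+M\tau\eta=2\sigma\sqrt{\tau\eta}+M\tau\eta\,.
\end{align}
\end{proof}

\begin{corollary}{\bf (Confidence intervals).}\label{cor:conf}
Under \eqref{eq:decay}, the bound \eqref{eq:conf} holds for any constants $v\ge2\tau\sigma^2$, $b\ge\tau M$ and $N\ge N_0$.
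\end{corollary}

\begin{proof}
Take $\eta=\frac1T\log(2N/\delta)$, which is positive since $N\geq 1$. By \eqref{eq:tail}, each of the two tails has probability at most $\delta/2$.
\end{proof}

\begin{remark}
It does not matter how \eqref{eq:decay} was proved. Decay estimates obtained without a modified scalar product, such as those of \cite{CLW}, can be inserted directly in Corollary \ref{cor:conf}.
\end{remark}

\subsection{Robustness bounds under model-form uncertainty}

Exponential moments control the bias through the Gibbs inequality. This step is the same as in \cite{CD,DKPP,BRB}.

\begin{corollary}{\bf (UQ bounds).}\label{cor:uq}
Assume \eqref{eq:decay} and let $\eta=\frac1T\big(R(\widetilde P_T\|P_T^\mu)+\log N_0\big)<\infty$. Then
\begin{align}
\big|\widetilde E[F_T]-\mu_*[f]\big|\le2\sigma\sqrt{\tau\eta}+M\tau\eta\,.
\end{align}
\end{corollary}

\begin{proof}
Let $Z=d\widetilde P_T/dP_T^\mu$ and $\Phi=\pm\lambda T(F_T-\mu_*[f])$, with $\lambda$ as in \eqref{eq:lambda}. Jensen's inequality and \eqref{eq:mgf} give
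\[
\widetilde E[\Phi]-R(\widetilde P_T\|P_T^\mu)=\widetilde E\big[\log(e^\Phi/Z)\big]\le\log E^\mu[e^\Phi]\le\log N_0+\lambda\sigma\theta T\,.
\]
Hence $|\widetilde E[F_T]-\mu_*[f]|\le\sigma\theta+\eta/\lambda$ for all $\theta>0$. Use \eqref{eq:choice} if $\eta>0$, and let $\theta\downarrow0$ if $\eta=0$.
\end{proof}

\subsection{Application to hypocoercive samplers}

\begin{proof}[Proof of Theorems \ref{thm:conf} and \ref{thm:uq}]
By \eqref{eq:eps} and \eqref{eq:hypo}, Proposition \ref{prop:decay} applies with $c=\sqrt{1-\epsilon}$, $C=\sqrt{1+\epsilon}$ and $\alpha=(1+\epsilon)/\Lambda(\epsilon)$. So \eqref{eq:decay} holds with
\begin{align}
K=\frac{\sqrt{1-\epsilon^2}}{1-\epsilon}<\frac{1-\frac{\epsilon^2}{4}}{1-\epsilon}<\frac1{1-\epsilon}\,.
\end{align}
Comparing with \eqref{eq:vbN}, and using $1+\chi^2=\|d\mu/d\mu_*\|^2$, we read off
\begin{align}
2K\alpha\sigma^2<v\,,\qquad K\alpha M<b\,,\qquad N_0^2\le K(1+\chi^2)<N^2\,.
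\end{align}
Theorem \ref{thm:conf} now follows from Corollary \ref{cor:conf}. Theorem \ref{thm:uq} follows from Corollary \ref{cor:uq} with $\mu=\mu_*$, for which $N_0=1$.
\end{proof}

\appendix

\section{The one-sided constants}\label{app}

For completeness we also derive \cite[Theorem 3.1]{BRB}, which was not used above. Its constants are defined in terms of $\langle\cdot,\cdot\rangle_\#$, so that scalar product has to stay in the proof. We obtain \eqref{eq:H} for a different choice of $y$ and conclude as before. The quadratic estimate in this variant is that of \cite{BRB}, with \eqref{eq:duhamel} replacing the theory of Feynman-Kac semigroups.

\begin{theorem}
Let $\langle\cdot,\cdot\rangle_\#$ be as in Proposition \ref{prop:decay}, and suppose also that $\langle g,1\rangle_\#=\mu_*[g]$ for all $g$. Let $f$ be bounded and measurable with $\Var_{\mu_*}[f]>0$. Write $W$ for multiplication by $\widehat f$ and $W^\dagger$ for its $\langle\cdot,\cdot\rangle_\#$-adjoint, and set
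\[
v_\#=2\alpha\big\|\tfrac12(W+W^\dagger)1\big\|_\#^2\,,\qquad
b_\pm=\alpha\max\Big\{0,\sup_{\|g\|_\#=1}\langle\pm Wg,g\rangle_\#\Big\}\,.
\]
Then, for all $T>0$ and $r\ge0$,
\begin{align}\label{eq:abstract}
P^\mu\big(\pm(F_T-\mu_*[f])\ge r\big)\le\frac1c\Big\|\frac{d\mu}{d\mu_*}\Big\|\,e^{-T\eta_\pm}\,,\qquad
\eta_\pm=\frac{2r^2}{v_\#\big(1+\sqrt{1+2b_\pm r/v_\#}\big)^2}\,.
\end{align}
\end{theorem}

\begin{proof}
The case $r=0$ is trivial because $c\le\|1\|_\#=1$. Let $r>0$, and again assume $\mu_*[f]=0$ and take the plus sign. In place of \eqref{eq:notation}, put
\[
\tau=\alpha\,,\qquad \sigma=\big\|\tfrac12(W+W^\dagger)1\big\|_\#\,,\qquad M=b_+/\alpha\,.
\]
Here $\sigma>0$, since $\langle(W+W^\dagger)1,f\rangle_\#=\|f\|_\#^2+\|f\|^2>0$. Define $\lambda$, $u_t$ and $m$ as before, but let $y=\|\widehat u_t\|_\#$ and $H=\|u_t\|_\#^2=m^2+y^2$.

By \eqref{eq:duhamel} and strong continuity, $u_{t+s}=\cP_su_t+s\lambda fu_t+o(s)$ in $L^2(\mu_*)$ as $s\downarrow0$. Proposition \ref{prop:decay} then gives
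\[
H(t+s)\le m(t)^2+e^{-2s/\alpha}y(t)^2+2s\lambda\langle fu_t,u_t\rangle_\#+o(s)\,.
\]
Since $\langle f,1\rangle_\#=0$, we have
\[
\langle fu_t,u_t\rangle_\#=m\,\langle(W+W^\dagger)1,\widehat u_t\rangle_\#+\langle W\widehat u_t,\widehat u_t\rangle_\#\le2\sigma my+My^2\,.
\]
The function $H$ is locally Lipschitz. By the last two displays and \eqref{eq:lambda}, it satisfies \eqref{eq:H} almost everywhere. Hence
\[
E^\mu\big[e^{\lambda TF_T}\big]\le\Big\|\frac{d\mu}{d\mu_*}\Big\|\,\|u_T\|\le\frac1c\Big\|\frac{d\mu}{d\mu_*}\Big\|\,e^{\lambda\sigma\theta T}\,.
\]
Finally, $\eta_+$ is the positive solution of $2\sigma\sqrt{\tau\eta}+M\tau\eta=r$, so Markov's inequality and \eqref{eq:choice} give \eqref{eq:abstract}.
\end{proof}

\end{document}
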